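\documentclass[paper=letter,fontsize=10pt,leqno]{scrartcl}
\usepackage[body={5.35in,7.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{againcirc}{Theorem \ref{circumscribed}}
\newtheorem*{againmain}{Theorem \ref{main}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}

\title{\normalfont\huge Bounded and falling orbits of no-slip billiards in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}Abstract\end{center}
{\small
A rough elastic ball bouncing under gravity in a vertical circular cylinder in $\R^3$ is known to stay at bounded height if its first collision is a transversal rolling impact. We settle the boundedness problem for round cylinders in every dimension $n$ and for every initial condition. Each trajectory is either bounded or falls with a constant mean acceleration, which we give in closed form, and a linear algebra test on the initial state decides between the two. Transversal rolling impact is sufficient for boundedness in all dimensions, and it is necessary when $n=3$. Almost every trajectory falls if $n$ is odd, and almost every trajectory is bounded if $n$ is even. The last statement comes from a first integral and extends to all bounded cross-sections circumscribed about a sphere, such as simplices and cubes. Examples arbitrarily close to the round cylinder show that the assumptions on the shape cannot be dropped. Finally, for smooth positively curved cross-sections in any dimension, we prove that short bounces converge to solutions of an explicit differential equation. It describes rolling when there is no transversal slip, and in the circular cylinder it describes accelerated descent otherwise.}
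\end{abstract}

\section{Introduction}
A ball that rolls without slipping around the inside of a vertical circular cylinder does not descend: its height oscillates harmonically \cite{BMK,Golf}. One can ask the same question about a ball that bounces. The natural model is the {\em no-slip billiard}, in which collisions conserve energy but exchange linear and angular momentum. It goes back to Garwin \cite{Garwin} and to Broomhead and Gutkin \cite{BG}, and was formulated in arbitrary dimension by Cox and Feres \cite{CF}.

Free no-slip motion is bounded in a planar strip \cite{BG} and between two parallel planes \cite{CFII}, and Hefner \cite{Hefner} observed bounded motion in a vertical strip under gravity. Chumley, Cook, Cox and Feres \cite{CCCF} proved boundedness under gravity between parallel hyperplanes in any dimension. Their main theorem concerns the circular cylinder in $\R^3$. It says that a trajectory is bounded if its first collision is a {\em transversal rolling impact}, meaning that the contact point has no horizontal slip, and its first flight misses the axis. For other initial conditions they found a downward acceleration numerically. Their proof is a computation with $3\times3$ matrices that depends on all flight times being equal. They noted that no conserved quantity was known that would account for the result, and they asked for a differential equation governing the limit of short bounces, with the rolling defect as a parameter. The recent paper of Cox, Feres and Hu \cite{CFH} reviews the same two boundedness theorems and describes the limit problem as open, both with and without slip. (The opposite limit, from rolling to bouncing, is established in \cite{CFZ}.)

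The first purpose of this paper is to solve the boundedness problem for round cylinders, with no restriction on the dimension or on the initial state. The height is either bounded or equal to $-\frac12\mu gt^2+O(t)$ with $\mu>0$, and we compute $\mu$. The typical behavior depends on the parity of the dimension. Above dimension $3$ the flight times need not form a periodic sequence, so the method of \cite{CCCF} does not apply. We use instead the fact that a no-slip collision is conjugation by a hyperplane reflection in a space of one more dimension. This allows trajectories to be unfolded, as in ordinary billiards, and all the sums that govern the height then telescope. Part of the argument works for any cross-section circumscribed about a sphere, whatever its transverse dynamics, and provides a conserved quantity. The second purpose is to derive the equation for short bounces and prove convergence to it.

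Section \ref{sec:results} states the results and Section \ref{sec:basic} introduces the unfolding. Circumscribed cylinders are treated in Section \ref{sec:circ} and round cylinders in Section \ref{sec:round}. Section \ref{sec:examples} constructs falling orbits in nearly round cylinders, Section \ref{sec:limit} deals with short bounces, and Section \ref{sec:final} indicates what remains open.

\section{Main definitions and results}\label{sec:results}
The moving particle is a ball of radius $r$ and unit mass in $\R^n$, $n\geq2$. Its mass distribution is rotationally symmetric, with matrix of second moments $\frac12(r\gamma)^2I$, where $\gamma>0$. If $a$ is its center and $U\in\mathfrak{so}(n)$ its angular velocity, twice its kinetic energy is
\begin{equation}\label{energy}
|\dot a|^2+\tfrac12(r\gamma)^2\Tr(UU^\dagger),
\end{equation}
where $\dagger$ denotes transpose. We write $(v\wedge w)y=(v\cdot y)w-(w\cdot y)v$.

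Fix a unit vector $e$ and let $E=e^\perp$. The center moves in a cylinder $D\times\R e$, whose {\em cross-section} $D\subset E$ is compact with piecewise smooth boundary. We write
$$a=x+he,\qquad \dot a=u+\sigma e,\qquad x,u\in E,$$
and call $h$ the {\em height}. Between collisions $U$ is constant and $\ddot a=-ge$, with $g>0$. The inward unit normal at a regular point $x\in\partial D$ is $\nu=\nu_x$. At a collision, the point of the ball that touches the wall has velocity $\dot a-rU\nu$.

\begin{definition}[No-slip collisions, \cite{CF,CCCF}]\label{collision}
The {\em no-slip space} at a regular boundary point consists of the pairs $(\dot a,U)$ with $\dot a=rU\nu$. The {\em collision map} is the linear map that fixes this space and is minus the identity on its orthogonal complement with respect to \eqref{energy}. A collision is a {\em transversal rolling impact} if $\dot a-rU\nu$ is orthogonal to $T_x\partial D$.
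\end{definition}

An {\em initial state} is a post-collision state at time $0$ with $u\cdot\nu>0$. A trajectory is followed for as long as its collisions are transversal, occur at regular points, and do not accumulate. In a round cylinder this will be seen to hold forever. A trajectory is {\em bounded} if $h$ is bounded, and it {\em falls} if $h(t)\leq-ct^2$ for some $c>0$ and all large $t$.

\begin{definition}[Round and circumscribed cylinders]
The cylinder is {\em circumscribed} if, for some choice of origin and unit of length, $x\cdot\nu_x=-1$ at all regular points of $\partial D$. It is {\em round} if, for such a choice, $D$ is the unit ball of $E$. We always make these choices.
\end{definition}

Every simplex and every regular polytope is the cross-section of a circumscribed cylinder, since its facets are tangent to its inscribed sphere.

Adjoin to $\R^n$ a new unit vector $e_0$ orthogonal to it, and let $\widehat E=\R e_0\oplus E$. This space has dimension $n$. With $\Pi$ the orthogonal projection to $E$, put
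\begin{equation}\label{variables}
W=\gamma r\,\Pi U\Pi,\quad X=e_0\wedge u+W,\quad \Lambda=\sigma e_0-\gamma rUe,\quad q=x-\gamma^{-1}e_0.
\end{equation}
The matrix $X\in\mathfrak{so}(\widehat E)$ records the transversal linear and angular velocities, and $Xe_0=u$. The vector $\Lambda\in\widehat E$ records the remaining velocities.

For the round cylinder we need a few more functions of the initial state. Let
\begin{equation}\label{Omega}
\Omega=\frac{x\wedge u-\gamma W}{1+\gamma^2}\in\mathfrak{so}(E).
\end{equation}
Let $z$ be the orthogonal projection of $x$ to $K=\{w\in E:\Omega w=0,\ w\cdot u=0\}$, and set $y=x-z$ and $\Gamma=\gamma^2+|z|^2$. Denote by $\Omega^{-1}$ the inverse of $\Omega$ on its image. If $u\in\im\Omega$, set
$$\delta=y\cdot(\Omega^{-1}u-y),\qquad A=|y|^2+|\Omega^{-1}u-y|^2.$$
Here $A>0$, because $y\cdot u=x\cdot u\neq0$. If $u\notin\im\Omega$, set $\delta=0$ and $A=1$. Finally, let
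\begin{equation}\label{mu}
\mu=\frac{|z|^2}{\Gamma}+\frac{\gamma^2\delta^2(A+2\Gamma)^2}{A^2\,\Gamma\,(\Gamma^2+A\Gamma+\delta^2)}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
In a round cylinder in $\R^n$, $n\geq2$, every trajectory is defined for all $t\geq0$ and satisfies
$$h(t)=-\tfrac12\,\mu\,g\,t^2+O(t)\qquad(t\to\infty),$$
with $\mu$ given by \eqref{mu}. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] the trajectory is bounded;
\item[(ii)] $\mu=0$, that is, $z=0$ and $\delta=0$;
\item[(iii)] in the initial state, $q$ belongs to the image of $X$.
\end{enumerate}
\end{theorem}

Thus there is no behavior intermediate between bounded motion and accelerated fall, and the outcome does not depend on $g$ or on $\Lambda$.

\begin{corollary}\label{parity}
Consider a round cylinder in $\R^n$.
\begin{enumerate}
\item[(a)] Every trajectory that starts with a transversal rolling impact is bounded.
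\item[(b)] If $n$ is even, the trajectory is bounded for an open set of initial states of full measure.
\item[(c)] If $n$ is odd, the trajectory falls for an open set of initial states of full measure. When $\Omega$ is invertible, it is bounded if and only if $x\cdot\Omega^{-1}u=1$.
\end{enumerate}
\end{corollary}

The main theorem of \cite{CCCF} is contained in the case $n=3$ of (a). In that dimension the answer can be put in physical terms. Let $\tau=\nu\times e$, let $\omega_e$ be the vertical component of the angular velocity vector, and set
\begin{equation}\label{Vv}
N=u\cdot\nu,\quad V=\frac{u\cdot\tau-\gamma^2r\omega_e}{1+\gamma^2},\quad v=\frac{\gamma^2(u\cdot\tau+r\omega_e)}{1+\gamma^2},\quad S=N^2+V^2+v^2.
\end{equation}
The horizontal slip of the contact point is $u\cdot\tau+r\omega_e$, so transversal rolling impact means $v=0$.

\begin{corollary}\label{three}
In the circular cylinder in $\R^3$,
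\begin{equation}\label{mu3}
\mu=\frac{v^2\,(S+2\gamma^2V^2)^2}{S^2\,(v^2+\gamma^2S+\gamma^4V^2)}.
\end{equation}
Hence a trajectory is bounded if and only if it starts with a transversal rolling impact, and all other trajectories fall.
\end{corollary}

Boundedness in even dimensions does not require rotational symmetry.

\begin{theorem}\label{circumscribed}
In a circumscribed cylinder in $\R^n$, the quantity $|X\Lambda+gq|$ is constant along every trajectory. If $X(0)$ is invertible, then the trajectory is bounded, and
\begin{equation}\label{bound}
|h(t)-h(0)|\leq|\Lambda(0)|\,\ell+\tfrac12g\ell^2,\qquad \ell=2\,\|X(0)^{-1}\|\max_{x\in D}\sqrt{|x|^2+\gamma^{-2}}.
\end{equation}
For even $n$ this applies to an open set of initial states of full measure.
\end{theorem}

For $n=4$ the Pfaffian of $X$ is $\pm\gamma r\,u\cdot\omega$, where $\omega\in E\cong\R^3$ is the transversal angular velocity vector. So in a prism over a cube, or over any tetrahedron, the single condition $u\cdot\omega\neq0$ keeps the ball from falling.

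Neither this theorem nor Corollary \ref{parity}(a) holds for all convex cross-sections. We call $D$ {\em strongly convex} if it is convex and has smooth boundary with positive principal curvatures.

\begin{proposition}\label{examples}
Let $\gamma>0$. In each of the following cases there are strongly convex cross-sections, arbitrarily $C^\infty$-close to the unit ball, whose cylinders contain a falling trajectory of the stated kind:
\begin{enumerate}
\item[(a)] $n\geq3$, and every collision is a transversal rolling impact;
\item[(b)] $n\geq4$ is even, and $X$ is invertible.
\end{enumerate}
\end{proposition}

We turn to short bounces. Let $n\geq3$ and let $D$ be strongly convex, with shape operator $\mathbb S=-d\nu$. For $x\in\partial D$ put
\begin{equation}\label{mirror}
p=\gamma e_0-\nu_x,\qquad \rho=I-\frac{2\,pp^\dagger}{1+\gamma^2},
\end{equation}
so that $\rho$ is the reflection in $p^\perp$. Given a state $(x,h,X,\Lambda)$ with $x\in\partial D$, let $u^+$ and $u^-$ be the projections of $Xe_0$ and $\rho X\rho e_0$ to $T_x\partial D$. On the open set $\mathcal O$ of states where both are nonzero, define
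$$\kappa^\pm=u^\pm\cdot\mathbb Su^\pm,\quad \theta^\pm=\frac{\kappa^\mp}{\kappa^++\kappa^-},\quad B=\frac{2\theta^-}{1+\gamma^2}\,p\wedge\mathbb Su^-,\quad \bar e=\theta^+e_0+\theta^-\rho e_0,$$
and consider the system
\begin{equation}\label{ode}
\dot x=\theta^+u^++\theta^-u^-,\quad \dot h=\bar e\cdot\Lambda,\quad \dot X=[B,X],\quad \dot\Lambda=B\Lambda-g\bar e.
\end{equation}
The numbers $\theta^+$ and $\theta^-$ will be the fractions of time spent in even and odd flights.

\begin{theorem}\label{limit}
Let $\mathbf s(t)$, $0\leq t\leq T$, be a solution of \eqref{ode} in $\mathcal O$ with $u\cdot\nu=0$ at $t=0$. There is a constant $C$ such that, for all small $\varepsilon$, a billiard trajectory whose initial state is within $\varepsilon$ of $\mathbf s(0)$ is defined on $[0,T]$, and its center stays within $C\varepsilon$ of the position $x(t)+h(t)e$ of $\mathbf s(t)$.

If in addition $\mathbf s(0)$ satisfies the transversal rolling impact condition, then $\mathbf s$ extends to all times, and $x(t)+h(t)e$ is the path of the center of a ball rolling without slipping on the cylinder under gravity.
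\end{theorem}

\begin{corollary}\label{defect}
In the circular cylinder in $\R^3$, suppose that $\mathbf s(0)$ has $N=0$ and $|V|\neq|v|$. Then $\mathbf s$ is defined for all times and the limiting height satisfies
$$\frac{d^4h}{dt^4}+\varpi^2\left(\frac{d^2h}{dt^2}+\mu g\right)=0,\qquad \varpi^2=\left(\frac{V^2-v^2}{V^2+v^2}\right)^2\frac{v^2+\gamma^2V^2}{1+\gamma^2},$$
where $\mu$ is given by \eqref{mu3}.
\end{corollary}

The rolling defect of \cite{CCCF} is $d=-r\omega_e/(u\cdot\tau)$, and $v:V=\gamma^2(1-d):(1+\gamma^2d)$. So this is an equation of the kind requested there. Its solutions are a uniformly accelerated descent plus a harmonic oscillation of constant amplitude.

\section{Further notation and basic facts}\label{sec:basic}
In this section the cross-section is arbitrary. We use \eqref{mirror} at any regular boundary point, and let $\rho$ fix $e$. All the velocities are contained in one skew-symmetric matrix on $\R e_0\oplus\R^n$,
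$$\XX=e_0\wedge\dot a+\gamma rU=X+\Lambda\wedge e.$$

\begin{proposition}\label{conjugation}
The collision map is $\XX\mapsto\rho\XX\rho$. Equivalently, it is $X\mapsto\rho X\rho$, $\Lambda\mapsto\rho\Lambda$. During a flight, $X$ is constant and $\dot\Lambda=-ge_0$.
\end{proposition}
\begin{proof}
The map $(\dot a,U)\mapsto\XX$ is a linear isomorphism onto $\mathfrak{so}(n+1)$, and it turns \eqref{energy} into $\frac12\Tr(\XX\XX^\dagger)$. We have
\begin{equation}\label{Xp}
\XX p=\gamma(\dot a-rU\nu)+(\dot a\cdot\nu)e_0.
\end{equation}
As $U\nu\cdot\nu=0$, the no-slip space is $\{\XX:\XX p=0\}$. Conjugation by $\rho$ is an orthogonal involution. It fixes $\XX$ exactly when $\XX p$ is a multiple of $p$, which for skew-symmetric $\XX$ means $\XX p=0$. So it is the map of Definition \ref{collision}. The other statements follow from $\rho e=e$ and \eqref{variables}.
\end{proof}

The splitting into a transversal and a longitudinal part is due to \cite{CCCF}. The action of $\rho$ on $\Lambda$ is, up to a sign convention, the involution called $\mathcal A$ in that paper. What matters here is that the same reflection also acts on $X$.

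Expanding the product gives
\begin{equation}\label{jump}
\rho X\rho=X-\frac{2}{1+\gamma^2}\,p\wedge Xp,\qquad (\rho X\rho)p=-Xp,
\end{equation}
and likewise for $\XX$. By \eqref{Xp}, a collision therefore reverses $u\cdot\nu$ and the velocity of the contact point. In particular, transversal rolling impact can be tested before or after the collision, and it is equivalent to
\begin{equation}\label{impact}
Xp\in\operatorname{span}\{e_0,\nu\}.
\end{equation}

Let $0=T_0<T_1<\cdots$ be the collision times and $t_j=T_{j+1}-T_j$ the flight times. A subscript $j$ on a state variable denotes its value just after $T_j$. Define
$$F(t)=\rho_j\cdots\rho_1\quad(T_j\leq t<T_{j+1}),\qquad Z(t)=\int_0^tF(s)^{-1}e_0\,ds\in\widehat E,$$
with $F=I$ during the first flight. The polygonal path $Z$ has unit speed and depends only on the transversal motion.

\begin{proposition}\label{height}
Along any trajectory, $X=FX_0F^{-1}$, $\Lambda=F(\Lambda_0-gZ)$, and
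\begin{equation}\label{hZ}
h(t)=h_0+\Lambda_0\cdot Z(t)-\tfrac12g\,|Z(t)|^2.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{conjugation}, $F^{-1}XF$ and $F^{-1}\Lambda$ are continuous at collisions. During flights their derivatives are $0$ and $-g\dot Z$. This gives the first two formulas. Then $\dot h=\Lambda\cdot e_0=(\Lambda_0-gZ)\cdot\dot Z$, which integrates to \eqref{hZ}.
\end{proof}

So a trajectory is bounded exactly when $Z$ is bounded, and it falls when $|Z|$ grows linearly.

\section{No-slip billiards in circumscribed cylinders}\label{sec:circ}
The next identity controls the part of $Z$ orthogonal to $\ker X_0$.

\begin{proposition}\label{telescope}
In a circumscribed cylinder,
\begin{equation}\label{XZ}
X_0Z(t)=F(t)^{-1}q(t)-q_0.
\end{equation}
In particular, the projection of $Z$ to $(\ker X_0)^\perp$ is bounded.
\end{proposition}
\begin{proof}
At a collision, $q\cdot p=-x\cdot\nu-1=0$, so $\rho q=q$. Hence $F^{-1}q$ is continuous. During a flight its derivative is
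$$F^{-1}u=F^{-1}Xe_0=X_0F^{-1}e_0=X_0\dot Z.$$
This proves \eqref{XZ}. The right-hand side is bounded because $D$ is compact, and $X_0$ is injective on $(\ker X_0)^\perp$.
\end{proof}

\begin{againcirc}
In a circumscribed cylinder, $|X\Lambda+gq|$ is constant along every trajectory. If $X_0$ is invertible, then \eqref{bound} holds. For even $n$ this applies to an open set of initial states of full measure.
\end{againcirc}
\begin{proof}
Propositions \ref{height} and \ref{telescope} give
$$F^{-1}(X\Lambda+gq)=X_0(\Lambda_0-gZ)+g(q_0+X_0Z)=X_0\Lambda_0+gq_0,$$
and $F$ is orthogonal. If $X_0$ is invertible, then \eqref{XZ} and $|q|^2=|x|^2+\gamma^{-2}$ give $|Z|\leq\ell$, and \eqref{bound} follows from \eqref{hZ}. At a given boundary point, $X_0$ ranges over an open half-space of $\mathfrak{so}(\widehat E)$. For even $n$ the determinant is a nonzero polynomial on $\mathfrak{so}(\widehat E)$, so it vanishes on a closed set of measure zero.
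\end{proof}

\section{Forced billiard motion in a round cylinder}\label{sec:round}
Now $D$ is the unit ball, so $\nu=-x$ and $p=x+\gamma e_0$ at collisions. It remains to find the projection of $Z$ to $\ker X_0$. We extend $\Omega$ by $\Omega e_0=0$. Then \eqref{Omega} can be written as
\begin{equation}\label{XOmega}
\gamma X=p\wedge u-(1+\gamma^2)\Omega.
\end{equation}

\begin{proposition}\label{ball}
In a round cylinder every trajectory is defined for all $t\geq0$, the matrix $\Omega$ is constant along it, and
\begin{equation}\label{retro}
u_{j-1}+u_j=2\Omega x_j\qquad(j\geq1).
\end{equation}
\end{proposition}
\begin{proof}
A chord meets the sphere at equal angles at its two ends, and collisions reverse the normal velocity. So $N=u_j\cdot\nu_j$ does not depend on $j$, and $t_j=2N/|u_j|^2\geq2N/\|X_0\|^2$. Thus collisions do not accumulate.

During flights, $x\wedge u$ and $W$ are constant, and so is $\Omega$. By \eqref{jump}, $X_j-X_{j-1}=p_j\wedge J$ for some vector $J$. Subtracting a multiple of $p_j$, we may take $J\in E$. Applying both sides to $e_0$ gives $u_j-u_{j-1}=\gamma J$. By \eqref{XOmega}, $\Omega$ is unchanged at the collision.

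Finally, $(X_{j-1}+X_j)p_j=0$ by \eqref{jump}. Substituting \eqref{XOmega}, and using $(u_{j-1}+u_j)\cdot p_j=0$ and $|p_j|^2=1+\gamma^2$, we obtain \eqref{retro}.
\end{proof}

For a planar disc this is the known alternation between two types of chord; see \cite{CFII,CFH} and \cite[Section II]{Pinto}.

\begin{proposition}\label{drift}
In a round cylinder, $Z(t)=tb+O(1)$ for a vector $b\in\ker X_0$ with $|b|^2=\mu$. Furthermore, $q_0$ is orthogonal to $\ker X_0$ if and only if $z=0$ and $\delta=0$.
\end{proposition}
\begin{proof}
Let $\xi\in\widehat E$ have component $w$ in $E$. By \eqref{XOmega},
$$\gamma X_0\xi=(p_0\cdot\xi)u_0-(u_0\cdot w)p_0-(1+\gamma^2)\Omega w.$$
Only the middle term has an $e_0$-component. Therefore $\xi\in\ker X_0$ if and only if
\begin{equation}\label{kernel}
u_0\cdot w=0\quad\text{and}\quad(p_0\cdot\xi)\,u_0=(1+\gamma^2)\,\Omega w.
\end{equation}
The solutions with $p_0\cdot\xi=0$ form the space
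$$L=\{w-\gamma^{-1}(z\cdot w)e_0:\ w\in K\}.$$
It has codimension at most $1$ in $\ker X_0$, and it is the whole kernel if $u_0\notin\im\Omega$.

{\em The component in $L$.} By \eqref{retro} and induction, every $u_j$ is orthogonal to $K$. So the projection of $x(t)$ to $K$ equals $z$ at all times. It follows that $L$ is orthogonal to every $p_j$ and is fixed pointwise by $F$. The projection of $Z(t)$ to $L$ is thus $tb_1$, where $b_1$ is the projection of $e_0$ to $L$. The vector $f=z+\gamma e_0$ is orthogonal to $L$, has $|f|^2=\Gamma$, and satisfies $e_0-\gamma f/\Gamma\in L$. Hence
\begin{equation}\label{b1}
b_1=\frac{|z|^2e_0-\gamma z}{\Gamma},\qquad |b_1|^2=\frac{|z|^2}{\Gamma}.
\end{equation}
The product of $q_0$ with the element of $L$ defined by $w$ is $(1+\gamma^{-2})\,z\cdot w$. So $q_0\perp L$ if and only if $z=0$. In view of Proposition \ref{telescope}, this finishes the proof when $u_0\notin\im\Omega$, with $b=b_1$.

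{\em The remaining kernel vector.} Suppose from now on that $u_0\in\im\Omega$. Then $K=\ker\Omega\cap E$. All the $u_j$ lie in $\im\Omega$, and so does $y(t)=x(t)-z$. Put $\eta_j=\Omega^{-1}u_j$. Skew-symmetry gives $\eta_j\cdot u_j=0$. Together with \eqref{retro} and $|x_j|=1$, this yields
\begin{equation}\label{eta}
y_{j+1}\cdot\eta_j=y_j\cdot\eta_j,\qquad \eta_{j+1}-y_{j+1}=y_{j+1}-\eta_j,\qquad |y_j|^2=1-|z|^2.
\end{equation}
These relations show that $y_j\cdot(\eta_j-y_j)$ changes sign at each step and that $|\eta_j-y_j|$ is constant. Therefore
\begin{equation}\label{alternate}
y_j\cdot\eta_j=1-|z|^2+(-1)^j\delta,\qquad |\eta_j|^2=A+2(-1)^j\delta.
\end{equation}
Define
$$\xi_j=\eta_j+\Bigl(1-(-1)^j\frac{\delta}{\Gamma}\Bigr)f.$$
We have $p_j=y_j+f$ and $f\perp\im\Omega$. So \eqref{eta} and \eqref{alternate} give
$$p_j\cdot\xi_j=p_{j+1}\cdot\xi_j=1+\gamma^2,\qquad \xi_j+\xi_{j+1}=2p_{j+1},\qquad |\xi_j|^2=A+\Gamma+\frac{\delta^2}{\Gamma}.$$
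In particular, $\xi_0$ satisfies \eqref{kernel}. It is orthogonal to $L$, so $\ker X_0=L\oplus\R\xi_0$ is an orthogonal sum. Also $\rho_{j+1}\xi_j=\xi_j-2p_{j+1}=-\xi_{j+1}$. During the $j$th flight we thus have $F\xi_0=(-1)^j\xi_j$, and
\begin{equation}\label{xiZ}
\xi_0\cdot\dot Z=(-1)^j\xi_j\cdot e_0=\gamma\Bigl((-1)^j-\frac{\delta}{\Gamma}\Bigr).
\end{equation}

{\em The alternating sum of flight times.} To integrate \eqref{xiZ}, consider
$$G(t)=(-1)^j\,y(t)\cdot\Omega^{-1}\eta_j\qquad(T_j\leq t<T_{j+1}).$$
This function is bounded, by \eqref{alternate}. It is continuous, because its jump at $T_j$ is
$$(-1)^jy_j\cdot\Omega^{-1}(\eta_j+\eta_{j-1})=2(-1)^jy_j\cdot\Omega^{-1}y_j=0.$$
During the $j$th flight,
$$\dot G=(-1)^ju_j\cdot\Omega^{-1}\eta_j=-(-1)^j|\eta_j|^2=-(-1)^jA-2\delta.$$
Eliminating $(-1)^j$ between this equation and \eqref{xiZ}, we find
$$\xi_0\cdot Z(t)=-\frac{\gamma\delta(A+2\Gamma)}{A\Gamma}\,t-\frac{\gamma}{A}\bigl(G(t)-G(0)\bigr).$$
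With \eqref{b1} and Proposition \ref{telescope}, this proves that $Z(t)=tb+O(1)$, where
\begin{equation}\label{b}
b=b_1-\frac{\gamma\delta(A+2\Gamma)}{A(\Gamma^2+A\Gamma+\delta^2)}\,\xi_0.
\end{equation}
The two terms are orthogonal, and their squared lengths are the two terms of \eqref{mu}.

Finally, $q_0\cdot f=|z|^2-1$ and $q_0\cdot\eta_0=1-|z|^2+\delta$. Hence $q_0\cdot\xi_0=(1+\gamma^2)\delta/\Gamma$, which vanishes if and only if $\delta=0$.
\end{proof}

We can now prove the main theorem, which we restate.

\begin{againmain}
In a round cylinder, every trajectory is defined for all $t\geq0$ and satisfies $h(t)=-\frac12\mu gt^2+O(t)$. It is bounded if and only if $\mu=0$, and this holds if and only if $q_0\in\im X_0$.
\end{againmain}
\begin{proof}
The trajectory is defined for all times by Proposition \ref{ball}. Substituting $Z(t)=tb+O(1)$ in \eqref{hZ} gives the asymptotic formula. If $\mu>0$, the trajectory falls. If $\mu=0$, then $b=0$, so $Z$ and $h$ are bounded. The last equivalence follows from Proposition \ref{drift}, since $\im X_0=(\ker X_0)^\perp$.
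\end{proof}

The same argument covers the case $g=0$, where it gives $h(t)=(\Lambda_0\cdot b)\,t+O(1)$.

\begin{proof}[Proof of Corollary \ref{parity}]
(a) By \eqref{impact}, $X_0p_0$ lies in the plane spanned by $e_0$ and $x_0$. It is orthogonal to $p_0$, so it is a multiple of $q_0$. It is not zero, since $e_0\cdot X_0p_0=u_0\cdot\nu_0>0$. Hence $q_0\in\im X_0$.

(b) This is a case of Theorem \ref{circumscribed}.

(c) For fixed $x$, the map $(u,W)\mapsto(u,\Omega)$ is a linear isomorphism. Since $\dim E$ is even, $\Omega$ is invertible on an open set of full measure. On that set $z=0$ and $\delta=x\cdot\Omega^{-1}u-1$. For fixed $x$ and $\Omega$, this vanishes only on an affine hyperplane of velocities $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Here $W=\gamma r\omega_e\,x\wedge\tau$, so
\begin{equation}\label{planar}
\Omega=V\,x\wedge\tau,\qquad u=-Nx+(V+v)\tau.
\end{equation}
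If $V\neq0$, then $z=0$ and $\Omega^{-1}u-x=(vx+N\tau)/V$. Thus $\Gamma=\gamma^2$, $\delta=v/V$ and $A=S/V^2$, and \eqref{mu} becomes \eqref{mu3}. If $V=0$, then $u\notin\im\Omega$ and $K$ is the line orthogonal to $u$. In that case $|z|^2=v^2/S$ and $\mu=v^2/(v^2+\gamma^2S)$, which again agrees with \eqref{mu3}.
\end{proof}

\section{Falling orbits in nearly round cylinders}\label{sec:examples}
The reflections $\rho_j$ depend only on the normals at the collision points. We can therefore change the flight times of a periodic transversal orbit, without changing its velocities, by moving the tangent planes parallel to themselves. We do this at a resonant frequency.

\begin{proof}[Proof of Proposition \ref{examples}]
Let $R$ be an orthogonal map of $E$ of finite order $k\geq2$, extended by $Re_0=e_0$. Let $x_0\in E$ be a unit vector such that the points $x_j=R^jx_0$, $0\leq j<k$, are distinct. Put
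$$u_j=x_{j+1}-x_j,\qquad \Omega=\tfrac12(R-R^{-1}),$$
and define $X_j$ by \eqref{XOmega}. Then \eqref{retro} holds. By Proposition \ref{ball}, the $(x_j,X_j)$ are the transversal states of a trajectory in the round cylinder, with all flight times equal to $1$.

Extend the dot product bilinearly to complex vectors. Suppose that $\zeta$ is a $k$th root of unity that is not an eigenvalue of $R$ on $\widehat E$, and that
\begin{equation}\label{resonance}
p_0\cdot(I+\zeta R^{-1})(I-\zeta R^{-1})^{-1}p_0=0.
\end{equation}
Let $\psi=(I-\zeta R^{-1})^{-1}p_0$. The difference of $\psi$ and $\zeta R^{-1}\psi$ is $p_0$, and their sum is orthogonal to $p_0$. So $\rho_0$ exchanges them. Since $\rho_j=R^j\rho_0R^{-j}$, induction gives $\rho_j\cdots\rho_1\psi=\zeta^{-j}R^j\psi$. During the $j$th flight, therefore,
\begin{equation}\label{psiZ}
\psi\cdot\dot Z=\zeta^{-j}\,\psi\cdot e_0=\frac{\gamma\,\zeta^{-j}}{1-\zeta}.
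\end{equation}

For small $\varepsilon>0$, set $t'_j=1+\varepsilon\operatorname{Re}\zeta^j$, $x'_0=x_0$ and $x'_{j+1}=x'_j+t'_ju_j$. We have $\sum_{j<k}u_j=0$. We also have $\sum_{j<k}(\zeta R)^j=0$, because $(\zeta R)^k=I$ and $1$ is not an eigenvalue of $\zeta R$. Hence $x'_j=x_j+\varepsilon w_j$ for a $k$-periodic sequence $w_j$ independent of $\varepsilon$.

Choose a smooth function $H$ on $E\setminus\{0\}$, positively homogeneous of degree $1$, that agrees near each $x_j$ with the linear function $x\mapsto w_j\cdot x$. For small $\varepsilon$, the function $|x|+\varepsilon H(x)$ is the support function of a strongly convex body $D_\varepsilon$, and $D_\varepsilon$ tends to the unit ball in $C^\infty$. The boundary point with outer normal $x_j$ is the gradient of the support function at $x_j$, which is $x'_j$. So the $(x'_j,X_j)$ form a transversal trajectory in $D_\varepsilon$, with the same reflections as before and with flight times $t'_j$.

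For this trajectory, \eqref{psiZ} shows that $\psi\cdot Z$ changes in each period by $\gamma(1-\zeta)^{-1}\sum_{j<k}t'_j\zeta^{-j}$. The sum equals $\varepsilon k$ if $\zeta=-1$, and $\varepsilon k/2$ otherwise. Thus $|Z|$ grows linearly, and the trajectory falls by \eqref{hZ}. It remains to choose $R$, $x_0$ and $\zeta$.

(a) Let $R$ rotate a plane containing $x_0$ by $\pi/2$ and fix its orthogonal complement, and let $\zeta=-1$. The matrix $(I-R^{-1})(I+R^{-1})^{-1}$ is skew-symmetric, so \eqref{resonance} holds. Also $u_j-\Omega x_j=-x_j$. By \eqref{XOmega}, $X_jp_j$ is then a combination of $x_j$ and $p_j$, so \eqref{impact} holds at every collision.

(b) Since $\dim E$ is odd and at least $3$, we can write $E$ as the orthogonal sum of a line $E'$ and one or more planes. Let $R$ be $-1$ on $E'$ and rotate each plane by $\phi$. Let the component of $x_0$ in $E'$ have squared length $s\in(0,1)$, and let $\zeta=e^{i\lambda}$ with $0<\lambda<\phi<\pi$. The symmetric part of the matrix in \eqref{resonance} is $-i\sin\lambda\,\bigl(\cos\lambda-\frac12(R+R^{-1})\bigr)^{-1}$. So \eqref{resonance} reads
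$$\frac{s}{1+\cos\lambda}+\frac{1-s}{\cos\lambda-\cos\phi}=\frac{\gamma^2}{1-\cos\lambda}.$$
This has a solution $s\in(0,1)$ whenever
$$\frac1{1+\cos\lambda}<\frac{\gamma^2}{1-\cos\lambda}<\frac1{\cos\lambda-\cos\phi}.$$
These inequalities hold if $\lambda$ is small and $\phi$ is close enough to $\lambda$, so they define a nonempty open set. For a large prime $P$, this set contains a point at which $\lambda$ and $\phi$ are both multiples of $2\pi/P$. Then $R$ has order $k=2P$, the points $x_0,\dots,x_{k-1}$ are distinct, and $\zeta$ is a $k$th root of unity that is not an eigenvalue of $R$.

Finally, the kernel of $\Omega$ in $E$ is $E'$, and $u_0$ has a nonzero component there. So $K=0$ and $u_0\notin\im\Omega$, and \eqref{kernel} shows that $X_0$ is invertible.
\end{proof}

\section{Rolling motion as a limit of bouncing}\label{sec:limit}
Short flights alternate between two velocities, so we compare the billiard with \eqref{ode} two collisions at a time.

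\begin{proof}[Proof of Theorem \ref{limit}]
Fix a compact neighborhood $\mathcal K\subset\mathcal O$ of $\mathbf s([0,T])$. All estimates below are uniform for states in $\mathcal K$ with $N=u\cdot\nu>0$ small. Denote the right-hand side of \eqref{ode} by $\Phi$. It is a smooth vector field on $\mathcal O$.

Consider a flight starting from such a state $\mathbf s_0=(x_0,h_0,X_0,\Lambda_0)$. Let $\varphi(t)$ be the signed distance from $x_0+tu_0$ to $\partial D$, positive inside $D$. Then
$$\varphi(t)=Nt-\tfrac12\kappa^+t^2+O(t^3),\qquad \varphi'(t)=N-\kappa^+t+O(t^2),$$
and $\kappa^+$ is bounded below on $\mathcal K$. So the flight lasts $t_0=2N/\kappa^++O(N^2)$, and the next one starts with normal velocity $N_1=N+O(N^2)$. Its velocity is $u_1=\rho_1X_0\rho_1e_0=u^-+O(N)$. The same expansion now gives $t_1=2N/\kappa^-+O(N^2)$ and $N_2=N+O(N^2)$. Hence $\Delta=t_0+t_1$ lies between two positive constant multiples of $N$, and
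\begin{equation}\label{steps}
t_0=\theta^+\Delta+O(\Delta^2),\quad t_1=\theta^-\Delta+O(\Delta^2),\quad N_2=N\bigl(1+O(\Delta)\bigr).
\end{equation}

Differentiating \eqref{mirror} gives $(d\rho)\rho=2(1+\gamma^2)^{-1}p\wedge dp$, with $dp=\mathbb S\,dx$. Since $x_2-x_1=t_1u^-+O(\Delta^2)$, we get $\rho_2\rho_1=I+\Delta B+O(\Delta^2)$. By Proposition \ref{conjugation},
\begin{align*}
x_2&=x_0+t_0u_0+t_1u_1, & h_2&=h_0+\Lambda_0\cdot(t_0e_0+t_1\rho_1e_0)+O(\Delta^2),\\
X_2&=(\rho_2\rho_1)X_0(\rho_2\rho_1)^{-1}, & \Lambda_2&=\rho_2\rho_1(\Lambda_0-gt_0e_0)-gt_1\rho_2e_0.
\end{align*}
Substituting \eqref{steps}, we conclude that
\begin{equation}\label{euler}
\mathbf s_2=\mathbf s_0+\Delta\,\Phi(\mathbf s_0)+O(\Delta^2).
\end{equation}

Now let the initial state be within $\varepsilon$ of $\mathbf s(0)$, so that $N_0=O(\varepsilon)$. Put $\Delta_j=T_{2j+2}-T_{2j}$ and $d_j=|\mathbf s_{2j}-\mathbf s(T_{2j})|$. Consider the double steps up to time $T$, for as long as they start in $\mathcal K$ with normal velocity small enough for the above estimates. By \eqref{steps}, $|\log(N_{2j}/N_0)|\leq C_1T$. So each $\Delta_j$ lies between two constant multiples of $N_0$. By \eqref{euler},
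$$d_{j+1}\leq(1+C_2\Delta_j)\,d_j+C_2\,\varepsilon\,\Delta_j,$$
and therefore $d_j\leq e^{C_2T}(1+C_2T)\,\varepsilon$. For small $\varepsilon$, these bounds show by induction that the states remain in $\mathcal K$ and the normal velocities remain small. The $\Delta_j$ are bounded below, so time $T$ is reached in finitely many steps. During a double step the center moves by $O(\varepsilon)$. This proves the first assertion.

For the second, note that by \eqref{Xp} the hypotheses on $\mathbf s(0)$ say that $Xp=0$. At any state of $\mathcal O$ with $Xp=0$ we have $u^+=u^-=u$ and $\theta^\pm=\frac12$. Consequently
$$\dot x=u,\qquad B=\frac{p\wedge\dot p}{1+\gamma^2},\qquad Bp=\dot p,$$
and $\bar e$ is the projection of $e_0$ to $p^\perp$. The derivative of $Xp$ at such a state is $BXp-XBp+X\dot p=0$. So $\Phi$ is tangent to the submanifold $\{Xp=0\}$, and the solution stays in it. On this submanifold the equations for $(x,X)$ preserve $\|X\|$ and extend smoothly to the states with $u=0$, which are equilibria. Thus $u$ never vanishes. The equations for $(h,\Lambda)$ are linear, so the solution exists for all times.

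Since $Bp=\dot p$ and $\bar e\cdot p=0$, the product $\Lambda\cdot p$ is constant. The projection $\Lambda'$ of $\Lambda$ to $p^\perp$ therefore satisfies $\dot\Lambda'=B\Lambda'-g\bar e$, and $\dot h=\Lambda'\cdot e_0$. Let $\XX'=X+\Lambda'\wedge e$. Then $\XX'e_0=\dot x+\dot he$ and $\XX'p=0$. So $\XX'$ is a no-slip velocity of a ball whose center follows $x+he$. Moreover,
$$\dot\XX'=[B,\XX']-g\,\bar e\wedge e=-g\,e_0\wedge e+p\wedge w$$
for some vector $w$, because $[p\wedge\dot p,\XX']=-p\wedge\XX'\dot p$ and $\bar e-e_0$ is a multiple of $p$. The first term on the right is gravity. The second is orthogonal to the no-slip space, since $\frac12\Tr\bigl(Y(p\wedge w)^\dagger\bigr)=Yp\cdot w$ for skew-symmetric $Y$. This is Newton's equation with a constraint force orthogonal to the no-slip space, which is the equation that defines rolling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
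Take a state with $N=0$, so that $S=V^2+v^2$, and put $c=(V^2-v^2)/S$. By \eqref{XOmega} and \eqref{planar}, $\gamma X=w\wedge\tau$, where
$$w=(v-\gamma^2V)x+\gamma(V+v)e_0,\qquad |w|^2=(1+\gamma^2)(v^2+\gamma^2V^2).$$
The algebra leading to \eqref{retro} gives $u^\pm=(V\pm v)\tau$. Hence
$$\theta^\pm=\frac{(V\mp v)^2}{2S},\qquad \dot x=cV\tau,\qquad B=\frac{c(V+v)}{1+\gamma^2}\,p\wedge\tau.$$
In the moving frame $(e_0,x,\tau)$, the matrix $B$ in \eqref{ode} is replaced by
$$\widetilde B=B-cV\,x\wedge\tau=\frac{c}{1+\gamma^2}\,w\wedge\tau.$$
This commutes with $X$. So $X$ is constant in the moving frame, and so are $V$, $v$, $\widetilde B$ and $\bar e$. What remains is the constant coefficient system $\dot\Lambda=\widetilde B\Lambda-g\bar e$, $\dot h=\bar e\cdot\Lambda$, whose solutions exist for all times.

The matrix $\widetilde B$ generates a rotation with angular speed $\varpi$ about the vector $\xi=\gamma(V+v)x+(\gamma^2V-v)e_0$. Thus $\widetilde B^2+\varpi^2I$ is $\varpi^2$ times the projection to $\R\xi$, and
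$$\frac{d^4h}{dt^4}+\varpi^2\frac{d^2h}{dt^2}=\bar e\cdot(\widetilde B^2+\varpi^2I)(\widetilde B\Lambda-g\bar e)=-g\varpi^2\frac{(\bar e\cdot\xi)^2}{|\xi|^2}.$$
We have $\xi\cdot e_0=\gamma^2V-v$, $\xi\cdot\rho e_0=-\gamma^2V-v$ and $\theta^+-\theta^-=-2Vv/S$. So $\bar e\cdot\xi=-v(S+2\gamma^2V^2)/S$. Since $|\xi|^2=|w|^2=v^2+\gamma^2S+\gamma^4V^2$, the last quotient is the number $\mu$ in \eqref{mu3}.
\end{proof}

\section{Final comments: other cross-sections}\label{sec:final}
The classification obtained here is complete only for round cylinders, and two questions about other shapes remain open.

The first is whether Theorem \ref{circumscribed} has a converse. If $n\geq4$ is even, $D$ is convex, and every trajectory with $X$ invertible is bounded, must $D$ be circumscribed about a sphere? For strongly convex $D$ this would characterize the ball. Proposition \ref{examples} shows only that some hypothesis on $D$ is needed.

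The second concerns circumscribed cylinders in odd dimensions, where Proposition \ref{telescope} reduces the problem to the kernel of $X_0$. For $n=3$ this kernel is spanned by the axial vector of $X_0$, whose $e_0$-component is $\pm\gamma r\omega_e$. Conjugation by $\rho$ acts on axial vectors as $-\rho$. It follows that in a prism over any triangle or regular polygon, a trajectory is bounded if and only if the partial sums of $\sum_j(-1)^jt_j\,(\omega_e)_j$ are bounded. We have not determined how these sums behave for typical orbits.

\begin{thebibliography}{99}
\bibitem{BMK} A. V. Borisov, I. S. Mamaev, A. A. Kilin, {\em The rolling motion of a ball on a surface. New integrals and hierarchy of dynamics}, Regul. Chaotic Dyn. 7 (2002), 201--219.
\bibitem{BG} D. S. Broomhead, E. Gutkin, {\em The dynamics of billiards with no-slip collisions}, Physica D 67 (1993), 188--197.
\bibitem{CCCF} T. Chumley, S. Cook, C. Cox, R. Feres, {\em Rolling and no-slip bouncing in cylinders}, J. Geom. Mech. 12 (2020), 53--84; arXiv:1808.08448.
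\bibitem{CF} C. Cox, R. Feres, {\em Differential geometry of rigid bodies collisions and non-standard billiards}, Discrete Contin. Dyn. Syst. 36 (2016), 6065--6099.
\bibitem{CFII} C. Cox, R. Feres, {\em No-slip billiards in dimension two}, arXiv:1602.01490.
\bibitem{CFH} C. Cox, R. Feres, Z. Hu, {\em Nonholonomic billiards and bounded motion in cylinders}, arXiv:2602.12570.
\bibitem{CFZ} C. Cox, R. Feres, B. Zhao, {\em Rolling systems and their billiard limits}, arXiv:2009.05890.
\bibitem{Garwin} R. L. Garwin, {\em Kinematics of an ultraelastic rough ball}, Amer. J. Phys. 37 (1969), 88--92.
\bibitem{Golf} M. Gualtieri, T. Tokieda, L. Advis-Gaete, B. Carry, E. Reffet, C. Guthmann, {\em Golfer's dilemma}, Amer. J. Phys. 74 (2006), 497--501.
\bibitem{Hefner} B. T. Hefner, {\em The kinematics of a superball bouncing between two vertical surfaces}, Amer. J. Phys. 72 (2004), 875--883.
\bibitem{Pinto} R. S. Pinto, {\em Fermi acceleration of a rough disk in a circular billiard with a breathing, sliding wall}, arXiv:2612.00185.
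\end{thebibliography}

\end{document}
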